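\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{variants}[theorem]{Variants}
\newtheorem*{warning}{Warning}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Br}{{\mathcal B}r}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Nor}{{\rm Nor}}

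\title[Natural operations on Hochschild cochains]
{Natural operations on Hochschild cochains and little disks: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batanin and Markl proved that the operad $\cB$ of natural operations on
Hochschild cochains is weakly equivalent to the chains on the little
disks operad. The core of their work is a comparison of $\cB$ with the
suboperad $\cT$ of operations that keep the arguments in order. We
obtain this comparison from a one-term contracting homotopy, which
replaces a single argument by the unit. We also determine the homotopy
type of $\cT$ directly, so that the whole theorem is proved, over the
integers and in all arities, from textbook facts.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Hochschild cochains of an associative algebra can be multiplied,
inserted into one another, and evaluated on the unit or on permuted
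arguments. The operations so obtained form a differential graded (dg)
operad $\cB$. The problem of finding the homotopy types of operads of
this kind was posed by Markl~\cite{markl} in connection with the
Deligne conjecture. Batanin and Markl~\cite[Theorem~B]{BM} showed that
$\cB$ is a chain model of the little disks operad.

Their proof has two parts. The first shows that $\cB$ is weakly
equivalent to its suboperad $\cT$, in which arguments are not permuted.
It occupies Sections~3--5 and Appendix~A of~\cite{BM}. It uses crossed
interval groups, an acyclic models theorem for cochain functors, and a
decomposition of the models into tensor products indexed by simple
permutations. We know of no other proof of this part. The second part,
the homotopy type of $\cT$, is quoted from the theory of the lattice
path operad of Batanin and Berger~\cite{BB}. Related operads that do not
permute arguments are studied in~\cite{BBM,BF,DTT,MS1,MS2}.

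The main point of this note is that the first part takes only a few
lines. Suppose that the arguments of an operation appear in the order
$a_1,\ldots,a_p,a_q,\ldots$ with $q\neq p+1$. Substitute $1$ for $a_p$.
Up to sign, this is a contraction of a complement of $\cT$ in $\cB$,
which gives {\bf Theorem~A}. The complement is already visible
in~\cite[Section~4]{BM}, and the number $p$ is one of the three summands
of the grade of a permutation introduced in~\cite[Section~2]{markl}.
Codegeneracies serve as homotopies also in the classical proof of the
normalization theorem. What appears to be new is that $p$ alone selects
a codegeneracy which contracts the entire complement.

A reader who accepts the homotopy type of $\cT$ as known, as is done
in~\cite{BM}, has the theorem of Batanin and Markl, {\bf Theorem~B}
below, at the end of Section~\ref{s:contraction}. So that nothing is
left inside a citation, we prove the second part too. Here the method is
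not ours. It is Berger's comparison of operads by means of complete
graphs~\cite{berger}, which was applied to cochain operations
in~\cite{BB,BF,MS2} and revisited in~\cite{BeM,schlichtkrull}. We give a
short chain-level version in which one Mayer--Vietoris lemma handles
both $\cT$ and the little disks. It needs no model categories, no
condensation and no extended complete graph operad. Finally,
{\bf Theorem~C} treats the brace, non-unital and normalized variants.

\medskip
\noindent
{\bf Conventions.}
We work over $\bbZ$. Differentials have degree $+1$, so chains sit in
non-positive degrees. Operads are symmetric and have a component of
arity~$0$. A {\em weak equivalence\/} is a map of complexes, or of dg
operads, that induces an isomorphism on cohomology. Two dg operads have
the same {\em homotopy type\/} if a zigzag of weak equivalences of dg
operads connects them. Chains on a topological or simplicial operad form
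a dg operad by means of the shuffle map.

\section{Main results}
\label{s:main}

We describe natural operations by the formulas that define them.

\begin{definition}
A {\em monomial\/} is a finite string of factors, each of which is
either a {\em variable\/} $a_j$ or an expression $f_i(w_1,\ldots,w_k)$,
$k\geq 0$, where $f_i$ is a {\em symbol\/} and $w_1,\ldots,w_k$ are
monomials. The empty string is allowed and is denoted by $1$. A monomial
has {\em type\/} $(l;k_1,\ldots,k_n)$ if its variables and symbols are
$a_1,\ldots,a_l$ and $f_1,\ldots,f_n$, each occurring once, and $f_i$
has $k_i$ arguments. Let $B^l_{k_1,\ldots,k_n}$ be the free abelian
group on the monomials of this type.
\end{definition}

For example, $a_3\,f_2(a_1f_1(\,),1)\,a_2$ has type $(3;0,2)$. Monomials
are the same thing as the $(l;k_1,\ldots,k_n)$-trees of~\cite{BM}:
symbols are white vertices, products of several factors are black
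vertices, empty arguments are special vertices, and variables are legs.
For a unital associative algebra $A$, a monomial takes cochains
$f_i:A^{\otimes k_i}\to A$ to a cochain $A^{\otimes l}\to A$.

If $v$ is a monomial with $k_i$ variables, then $w\circ_i v$ is obtained
from $w$ by replacing $f_i(w_1,\ldots,w_{k_i})$ with
$v(w_1,\ldots,w_{k_i})$ and renumbering the symbols. The Hochschild
cofaces and codegeneracies act on $w=w(a_1,\ldots,a_l)$ by
\begin{align*}
d_0w&:=a_1\,w(a_2,\ldots,a_{l+1}), \qquad
d_{l+1}w:=w(a_1,\ldots,a_l)\,a_{l+1},\\
d_jw&:=w(a_1,\ldots,a_ja_{j+1},\ldots,a_{l+1}), \qquad 1\leq j\leq l,\\
s_jw&:=w(a_1,\ldots,a_j,1,a_{j+1},\ldots,a_{l-1}), \qquad 0\leq j<l,
\end{align*}
and satisfy the cosimplicial identities. Let $\partial_iw$ be zero if
$k_i=0$. Otherwise let it be the result of replacing
$f_i(w_1,\ldots,w_k)$, $k=k_i$, with
\begin{multline*}
w_1f_i(w_2,\ldots,w_k)
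+\sum_{0<j<k}(-1)^jf_i(w_1,\ldots,w_jw_{j+1},\ldots,w_k)\\
+(-1)^kf_i(w_1,\ldots,w_{k-1})w_k .
\end{multline*}
Each $\partial_i$ commutes with every $d_j$ and $s_j$. Put
\[
\delta:=\sum_{j=0}^{l+1}(-1)^jd_j,\qquad
\partial:=\sum_{i=1}^n(-1)^{k_1+\cdots+k_{i-1}}\partial_i .
\]

\begin{definition}[\cite{BM}]
The {\em operad of natural operations\/} $\cB$ has components
\[
\cB(n)^m:=\prod_{l-(k_1+\cdots+k_n)=m}B^l_{k_1,\ldots,k_n},
\qquad n\geq 0,\ m\in\bbZ,
\]
with the differential $d:=\delta-(-1)^m\partial$. Its compositions are
the substitutions $\circ_i$, taken to be zero when the types do not
match, and the symmetric groups relabel the symbols. Both carry the
Koszul signs of the endomorphism operad of the Hochschild complex.
\end{definition}

Elements of $\cB(n)$ are thus possibly infinite combinations of
monomials, and we use the word `span' in this sense. The part of
$\cB(n)$ with a fixed number $l$ of variables, with the differential
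$\pm\partial$, is called the $l$th {\em column}.

The {\em reading\/} of a monomial is the list of the indices of its
variables, from left to right. A monomial is {\em ordered\/} if its
reading is $1,2,\ldots,l$, and {\em disordered\/} otherwise. Ordered
monomials span a dg suboperad $\cT\subset\cB$. Let $\cR(n)$ be the span
of the disordered monomials in $\cB(n)$.

\begin{theoremA}
For each $n\geq 0$ one has $\cB(n)=\cT(n)\oplus\cR(n)$ as complexes, and
$\cR(n)$ is contractible. Hence $\cT\hookrightarrow\cB$ is a weak
equivalence of dg operads.
\end{theoremA}

Let $\cD$ be the little disks operad, with $\cD(0)$ a point.

\begin{theoremB}[Batanin--Markl]
The dg operad $\cB$ has the homotopy type of the dg operad $C_{-*}(\cD)$
of singular chains on $\cD$.
\end{theoremB}

\begin{variants}
Let $\Br\subset\cT$ be the dg suboperad generated by the constant $1$,
the cup product and the braces
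\[
f\{g_1,\ldots,g_k\}
=\sum\pm f(\id,\ldots,\id,g_1,\id,\ldots,\id,g_k,\id,\ldots,\id),
\]
see~\cite{BBM,GV,MS1}. Let $\cP$ be one of $\Br$, $\cT$, $\cB$. Its
{\em non-unital\/} suboperad $\widehat\cP$ consists of the elements that
involve only non-empty monomials without empty arguments. The
{\em normalization\/} $\Nor(\cP)(n)$ is the quotient of $\cP(n)$ by the
elements all of whose monomials have an empty argument. We write
$\mathfrak U$ for the functor that replaces the arity $0$ component of a
dg operad by zero.
\end{variants}

\begin{theoremC}[{cf.~\cite[Theorem~C]{BM}}]
The inclusion $\Br\hookrightarrow\cT$ is a weak equivalence. Moreover,
for $\cP=\Br$, $\cT$ or $\cB$:
\begin{enumerate}
\item the projections $\cP(n)\to\Nor(\cP)(n)$ are weak equivalences of
complexes;
\item the inclusions
$\widehat\cP\hookleftarrow\mathfrak U\widehat\cP\hookrightarrow\mathfrak U\cP$
are weak equivalences of dg operads, so $\widehat\cP$ has the homotopy
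type of $\mathfrak U\,C_{-*}(\cD)$.
\end{enumerate}
\end{theoremC}

\begin{warning}
In~\cite{BM} the projections in~(1) are regarded as operad maps. For
$\cT$ and $\cB$ their kernels are not ideals, because the substitution
of $a_1f_1(\,)$ into $f_1(1)$ gives $f_1(\,)$. This is why we state~(1)
for complexes. The point has no bearing on Theorem~B.
\end{warning}

\begin{center}
{\bf Plan for the proofs.}
\end{center}

\noindent
{\bf Section~\ref{s:contraction}} contains the contraction that proves
Theorem~A.

\noindent
{\bf Section~\ref{s:graphs}} shows that all dg operads with suitable
cells, indexed by complete graphs, have the same homotopy type.

\noindent
{\bf Section~\ref{s:cells}} exhibits such cells in $\cT$ and in
$C_{-*}(\cD)$. This gives Theorem~B.

\noindent
{\bf Section~\ref{s:variants}} proves Theorem~C. It is not needed for
Theorem~B.

\section{A contraction and proof of Theorem~A}
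\label{s:contraction}

The reading of a disordered monomial $w$ has the form
\[
1,2,\ldots,p,\,q,\ldots \qquad\text{with } q>p+1,
\]
for a unique $p=p(w)\geq 0$. With the convention $s_{-1}:=0$, define
\begin{equation}
\label{e:h}
h(w):=(-1)^{p-1}s_{p-1}w .
\end{equation}
For $p\geq 1$ this replaces $a_p$ by the unit. The new reading begins
with $1,\ldots,p-1,q-1$, so the result is again disordered.

\begin{proof}[Proof of Theorem~A]
Let $w$, $p$ and $q$ be as above. For $j\leq p$, the reading of $d_jw$
begins with $1,\ldots,p+1,q+1$. For $j>p$, it begins with $1,\ldots,p$
followed by $q$ or $q+1$. So $d_jw$ is disordered, and
\begin{equation}
\label{e:p}
p(d_jw)=p+1\ \text{ for } j\leq p,\qquad p(d_jw)=p\ \text{ for } j>p .
\end{equation}
The operator $\partial$ does not change readings. Therefore $\cR(n)$ is
a subcomplex complementary to $\cT(n)$, and $h\partial=\partial h$.

We use the cosimplicial identities
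\[
s_pd_j=d_js_{p-1}\ \ (j<p),\qquad s_pd_p=\id,\qquad
s_{p-1}d_j=d_{j-1}s_{p-1}\ \ (j>p).
\]
Together with~(\ref{e:p}) they give
\begin{align*}
h\delta w
&=(-1)^p\sum_{j=0}^{p}(-1)^js_pd_jw
 +(-1)^{p-1}\sum_{j=p+1}^{l+1}(-1)^js_{p-1}d_jw\\
&=w+(-1)^p\sum_{j=0}^{l}(-1)^jd_js_{p-1}w
\ =\ w-\delta hw .
\end{align*}
Since $h$ takes type $(l;k_1,\ldots,k_n)$ to type
$(l-1;k_1,\ldots,k_n)$, it extends factorwise to the product $\cR(n)$.
In degree $m$ we get
\[
dh+hd=\delta h+h\delta+(-1)^m(\partial h-h\partial)=\id. \qedhere
\]
\end{proof}

\begin{example}
For $w=a_2a_1$ one has $hw=0$ and
\[
\delta w=a_1a_3a_2-a_3a_1a_2+a_2a_3a_1-a_2a_1a_3 .
\]
The map $h$ sends the first term to $w$ and the other three to zero.
\end{example}

\section{Complete graphs}
\label{s:graphs}

Let $K$ be a finite poset. A {\em down-set\/} is a subset of $K$ that
contains, with each element, all smaller ones. A {\em Mayer--Vietoris
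system\/} in a complex $X$ is a family of subcomplexes $X_J$, indexed by
the down-sets $J\subset K$, such that
\[
X_\emptyset=0,\qquad X_K=X,\qquad X_I\cap X_J=X_{I\cap J},
\]
and such that $X_I+X_J\hookrightarrow X_{I\cup J}$ is a weak equivalence
for all $I,J$. For $\alpha\in K$, the {\em cell\/} $X_\alpha$ is the
subcomplex indexed by $\{\gamma;\ \gamma\leq\alpha\}$.

\begin{lemma}
\label{l:glue}
Let $X$ and $Y$ carry Mayer--Vietoris systems over $K$, and let
$\varphi:X\to Y$ be a chain map with $\varphi(X_J)\subset Y_J$ for
all~$J$. If each $X_\alpha\to Y_\alpha$ is a weak equivalence, then so
is $\varphi$.
\end{lemma}

\begin{proof}
We show by induction on the size of $J$ that $X_J\to Y_J$ is a weak
equivalence. There is nothing to prove if $J$ is empty or has a greatest
element. Otherwise $J=I\cup I'$ for two smaller down-sets. Apply the
five lemma to the cohomology sequences of
\begin{equation}
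\label{e:mv}
0\to X_{I\cap I'}\to X_I\oplus X_{I'}\to X_I+X_{I'}\to 0
\end{equation}
and of its analog for $Y$.
\end{proof}

We recall the complete graph operad $\cK$ of~\cite{berger}, with two
weights. An element of $\cK(n)$ is a linear order $\prec$ on
$\{1,\ldots,n\}$ together with a {\em weight}, $1$ or $2$, for each pair
of distinct indices. We put $\alpha\leq\beta$ if each pair either has
the same order and weight in $\alpha$ and in $\beta$, or has weight $1$
in $\alpha$ and weight $2$ in $\beta$. The composite
$\alpha\circ_i\beta$ is obtained by replacing $i$ with a copy of
$\beta$. Each index of that copy is related to each remaining index of
$\alpha$ as $i$ was. This makes $\cK$ an operad in posets, with $\cK(0)$
and $\cK(1)$ single points.

Let $\cN$ be the dg operad of normalized chains on the nerve of $\cK$.
A basis of $\cN(n)$ in degree $-r$ is formed by the simplices
$[\alpha_0<\cdots<\alpha_r]$ of $\cK(n)$.

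\begin{definition}
\label{d:cellular}
A dg operad $\cP$ is {\em cellular\/} if each $\cP(n)$ carries a
Mayer--Vietoris system over $\cK(n)$ such that
\begin{itemize}
\item[(a)] $\cP_\alpha\circ_i\cP_\beta\subset\cP_{\alpha\circ_i\beta}$,
and $\cP_\alpha\cdot\sigma=\cP_{\alpha\cdot\sigma}$ for each permutation
$\sigma$;
\item[(b)] $H^*(\cP(0))\cong\bbZ$ is generated by a cocycle $e$ of
degree $0$, and the map $\ev(x):=x(e,\ldots,e)$ restricts to a weak
equivalence $\cP_\alpha\to\cP(0)$ for each $\alpha$.
\end{itemize}
\end{definition}

The next proof is a chain form of the homotopy colimit argument
of~\cite{berger}; compare~\cite[Section~3]{BB}
and~\cite[Section~3]{BeM}.

\begin{proposition}
\label{p:compare}
For each cellular dg operad $\cP$ there are weak equivalences of dg
operads $\cP\leftarrow\cW\cP\to\cN$.
\end{proposition}

\begin{proof}
For a complex $X$, let $\tau X\subset X$ be the subcomplex formed by the
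elements of negative degree and the cocycles of degree $0$. Then
$\tau\cP$ is a dg suboperad of $\cP$. Define chain maps
$\varepsilon:\tau\cP(n)\to\bbZ$ by $[\ev(x)]=\varepsilon(x)[e]$ in
degree $0$, and by zero in negative degrees. They are invariant under
permutations, $\varepsilon(\id)=1$, and
$\varepsilon(x\circ_iy)=\varepsilon(x)\varepsilon(y)$ because
$\ev(x\circ_iy)=x(e,\ldots,\ev(y),\ldots,e)$. By~(b), both maps
\begin{equation}
\label{e:cell}
\cP_\beta\hookleftarrow\tau\cP_\beta
\stackrel{\varepsilon}{\longrightarrow}\bbZ
\end{equation}
are weak equivalences, for each $\beta$. Consider the subcomplex
\[
\cW\cP(n):=\bigoplus_{\alpha_0<\cdots<\alpha_r}
\tau\cP_{\alpha_0}\otimes[\alpha_0<\cdots<\alpha_r]
\ \subset\ \tau\cP(n)\otimes\cN(n).
\]
The $\circ_i$-composite of simplices that start at $\alpha$ and at
$\beta$ is a combination of simplices that start at
$\alpha\circ_i\beta$. So, by~(a), $\cW\cP$ is a suboperad of the
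aritywise tensor product $\tau\cP\otimes\cN$. The augmentation of $\cN$
gives an operad map $\cW\cP\to\cP$, and $\varepsilon$ gives an operad
map $\cW\cP\to\cN$.

Taking only the simplices that lie in $J$ defines Mayer--Vietoris
systems in $\cW\cP(n)$ and $\cN(n)$, because a simplex in $I\cup J$ lies
in whichever of the two down-sets contains its last vertex. Both maps
respect these systems. The usual cone operator, which up to sign appends
$\beta$ to a simplex, is a deformation retraction of the cell
$\cN_\beta$ onto $\bbZ\cdot[\beta]$. It does not change first vertices,
so it also gives a deformation retraction of $(\cW\cP)_\beta$ onto
$\tau\cP_\beta\otimes[\beta]$. On this retract our two maps are the
maps~(\ref{e:cell}). Lemma~\ref{l:glue} finishes the proof.
\end{proof}

\section{Cells and proof of Theorem~B}
\label{s:cells}

We need a standard fact about products of columns.

\begin{lemma}
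\label{l:columns}
Let $X$ and $Y$ be the product totalizations of double complexes with
columns indexed by $l\geq 0$, whose horizontal differentials raise $l$
by one. A map of double complexes that is a weak equivalence on each
column induces a weak equivalence $X\to Y$.
\end{lemma}

\begin{proof}
The mapping cone has acyclic columns. If a cocycle $x$ of the cone
vanishes in the columns before the $l$th, its $l$th component is a
cocycle of that column. So there is $y_l$ in the $l$th column such that
$x-dy_l$ vanishes in that column too. Starting from $l=0$ and
continuing, we get $x=d(y_0,y_1,\ldots)$.
\end{proof}

The cells of $\cT$ are defined by the complexity of~\cite{BB,MS2}, and
are contracted by the extra degeneracy of the bar construction.

\begin{proposition}
\label{p:T}
The dg operad $\cT$ is cellular.
\end{proposition}

\begin{proof}
To an ordered monomial $w$ with $n$ symbols we assign $c(w)\in\cK(n)$ as
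follows. We put $i\prec j$ if $f_i$ is written before $f_j$. A pair has
weight $2$ if one of its symbols lies inside an argument of the other,
and weight $1$ otherwise. For ordered $w$ and $v$,
\begin{equation}
\label{e:lax}
c(w\circ_iv)\leq c(w)\circ_ic(v).
\end{equation}
Indeed, $v$ keeps the arguments of $f_i$ in their order. So the two
sides can differ only on a pair formed by a symbol $g$ of $v$ and a
symbol $f_j$ that lies inside $f_i$ in $w$. On the right, this pair has
weight $2$ and $g$ comes first. On the left, either $f_j$ lies inside
$g$, which gives the same data, or the weight is~$1$.

Let $\cT_J$ be the span of the ordered monomials $w$ with $c(w)\in J$.
It is a subcomplex: the cofaces do not change $c$, and each $\partial_i$
is a combination of substitutions of monomials with one symbol, to
which~(\ref{e:lax}) applies. Clearly $\cT_I\cap\cT_J=\cT_{I\cap J}$ and
$\cT_I+\cT_J=\cT_{I\cup J}$. Condition~(a) of
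Definition~\ref{d:cellular} follows from~(\ref{e:lax}) and the
equivariance of~$c$.

The complex $\cT(0)$ has one generator $a_1\cdots a_l$ in each degree
$l\geq 0$ and equals
\[
\bbZ\stackrel{0}{\longrightarrow}\bbZ\stackrel{1}{\longrightarrow}
\bbZ\stackrel{0}{\longrightarrow}\bbZ\stackrel{1}{\longrightarrow}\cdots,
\]
so we take $e:=1$. The map $\ev$ erases the symbols of a monomial if all
$k_i$ vanish, and is zero otherwise. By Lemma~\ref{l:columns},
condition~(b) holds once $\ev$ is a weak equivalence from the $l$th
column $T^l_\alpha$ of $\cT_\alpha$ to $\bbZ\cdot a_1\cdots a_l$, for
each $l$. We prove this by induction on $n$, the case $n=0$ being
trivial.

After relabeling we may assume that $1$ is the first index in the order
of $\alpha$. If $c(w)\leq\alpha$, then $f_1$ lies inside no other
symbol, so $w=u\,f_1(w_1,\ldots,w_k)\,v$ with possibly empty monomials
$u$ and $v$. Put
\[
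Hw:=f_1(u,w_1,\ldots,w_k)\,v .
\]
This changes $c(w)$ only on the pairs $\{1,j\}$ with $f_j$ in $u$. Such
a pair has opposite orders in $c(w)$ and in $\alpha$, hence weight $2$
in $\alpha$. Therefore $c(Hw)\leq\alpha$.

The definition of $\partial_1$ gives
\[
\partial_1Hw+H\partial_1w=
\begin{cases}
w, & k\geq 1,\\
w-f_1(\,)\,uv, & k=0.
\end{cases}
\]
For $j>1$, the map $H$ commutes with $\partial_j$ and raises $k_1$ by
one, so it anticommutes with the remaining summands of $\partial$. Thus
$H$ is a deformation retraction of $T^l_\alpha$ onto the span of the
monomials $f_1(\,)\,w'$ in it. Erasing $f_1(\,)$ identifies this span
with $T^l_{\alpha'}$, where $\alpha'$ is the restriction of $\alpha$ to
$\{2,\ldots,n\}$. The identification commutes with $\ev$, and the
induction is complete.
\end{proof}

For the little disks we use the lexicographic (Fox--Neuwirth)
stratification of configuration spaces, as in~\cite{berger,BeM}.

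\begin{proposition}
\label{p:D}
The dg operad $C_{-*}(\cD)$ is cellular.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq 1$. Let $F$ be the space of
$n$-tuples $z$ of distinct points $z_i=(x_i,y_i)$ of the open unit disk.
Define $c(z)\in\cK(n)$ by ordering the points lexicographically and
giving weight $2$ exactly to the pairs with $x_i=x_j$. Put
$F_J:=c^{-1}(J)$. The set $F_\alpha=\{z;\ c(z)\leq\alpha\}$ is described
by one condition for each pair $i\prec j$ of $\alpha$:
\begin{equation}
\label{e:F}
\begin{cases}
x_i<x_j & \text{if the pair has weight } 1,\\
x_i\neq x_j\ \text{ or }\ y_i<y_j & \text{if the pair has weight } 2.
\end{cases}
\end{equation}
Hence every $F_\alpha$, and so every $F_J$, is open in $(\bbR^2)^n$.

The space $F_\alpha$ is contractible. To see it, replace the disk by the
square $(-1,1)^2$ using the homeomorphism
$(x,y)\mapsto(x,y/\sqrt{1-x^2})$, which preserves~(\ref{e:F}). Choose
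numbers $t_i\in(-1,1)$ that increase along $\prec$. Move first all $y_i$
linearly to $t_i$, and then all $x_i$ linearly to $t_i$.
Conditions~(\ref{e:F}) hold throughout.

A point of $\cD(n)$ is an $n$-tuple of open round disks
$(U_1,\ldots,U_n)$ with $U_1\times\cdots\times U_n\subset F$. Define
\[
\cD_J:=\{(U_1,\ldots,U_n);\ U_1\times\cdots\times U_n\subset F_J\}.
\]
Taking centers is a homotopy equivalence $\cD_J\to F_J$. Indeed, let
$\rho(z)>0$ be the distance from $z\in F_J$ to the complement of $F_J$
in $(\bbR^2)^n$, for the norm $\max_i|z_i|$. The disks of common radius
$\rho(z)$ give a continuous section. To deform $\cD_J$ onto it, first
shrink each radius $r_i$ to $\min(r_i,\rho(z))$ and then expand it to
$\rho(z)$.

The subcomplexes $C_{-*}(\cD_J)$ form a Mayer--Vietoris system. We have
$\cD_I\cap\cD_J=\cD_{I\cap J}$, so it remains to consider the top arrow
of the square
\[
\begin{array}{ccc}
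C_{-*}(\cD_I)+C_{-*}(\cD_J)&\longrightarrow&C_{-*}(\cD_{I\cup J})\\
\downarrow&&\downarrow\\
C_{-*}(F_I)+C_{-*}(F_J)&\longrightarrow&C_{-*}(F_{I\cup J}).
\end{array}
\]
The right arrow is a weak equivalence by the previous paragraph. So is
the left one, by~(\ref{e:mv}) and the five lemma. So is the bottom one,
since the chains subordinate to an open cover compute singular
homology~\cite[Proposition~2.21]{hatcher}. Hence the top arrow is a weak
equivalence.

A tuple of disks belongs to $\cD_\alpha$ if and only if~(\ref{e:F})
holds for all $z_i\in U_i$ and $z_j\in U_j$, for each pair $i\prec j$.
This property of a pair of disks survives passing to smaller disks
inside them. It also survives applying a common translation and positive
dilation. Therefore
$\cD_\alpha\circ_i\cD_\beta\subset\cD_{\alpha\circ_i\beta}$. Equivariance
is clear, so~(a) holds. Condition~(b) holds because $\cD(0)$ is a point
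and $\cD_\alpha\simeq F_\alpha$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Theorem~A and Propositions~\ref{p:compare}, \ref{p:T} and~\ref{p:D}
provide weak equivalences of dg operads
\[
\cB\longleftarrow\cT\longleftarrow\cW\cT\longrightarrow\cN
\longleftarrow\cW C_{-*}(\cD)\longrightarrow C_{-*}(\cD). \qedhere
\]
\end{proof}

\section{Braces and proof of Theorem~C}
\label{s:variants}

As in~\cite{BBM}, we identify $\Br(n)$ with the zeroth column $T^0(n)$
of $\cT(n)$. We use the brace identities~\cite{GV,MS1}, whose signs do
not matter here. They say that $\cup$ is associative with unit $1$ and
that, for $m\geq 1$, one has $1\{z_1,\ldots,z_m\}=0$ and
\begin{align*}
(x\cup y)\{z_1,\ldots,z_m\}
&=\sum_{j=0}^m\pm\, x\{z_1,\ldots,z_j\}\cup y\{z_{j+1},\ldots,z_m\},\\
x\{y_1,\ldots,y_k\}\{z_1,\ldots,z_m\}
&=\sum\pm\, x\{\ldots,y_1\{\ldots\},\ldots,y_k\{\ldots\},\ldots\}.
\end{align*}
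The last sum runs over all ways of distributing $z_1,\ldots,z_m$, in
this order, among the places before, inside, between and after the
$y_j\{\ldots\}$. Empty braces act as the identity.

\begin{proof}[Proof of Theorem~C]
Let $\pi:\cT(n)\to T^0(n)$ be the projection. It is a chain map that
commutes with $\ev$, and it is a weak equivalence for $n=0$. By the
proof of Proposition~\ref{p:T}, each $\cT_\alpha\to T^0_\alpha$ is then
a weak equivalence. By Lemma~\ref{l:glue}, so is $\pi$.

For a monomial $w$ without variables, define $\widetilde w\in\Br(n)$ by
reading juxtaposition as $\cup$ and $f_i(\ldots)$ as $f_i\{\ldots\}$. By
the brace identities and induction on the size of $w$, the linear
combinations of the elements $\widetilde w$ are closed under braces and
cup products. So they exhaust $\Br$. Since $\pi(\widetilde w)=\pm w$,
the map $\pi$ restricts to an isomorphism $\Br(n)\cong T^0(n)$. Hence
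$\Br\hookrightarrow\cT$ is a weak equivalence.

Let $\cP$ be $\Br$, $\cT$ or $\cB$, and let $E(n)$ be the kernel of
$\cP(n)\to\Nor(\cP)(n)$. As complexes,
\[
\cP(n)=\widehat\cP(n)\oplus E(n)\ \ (n\geq 1),\qquad
\cP(0)=\widehat\cP(0)\oplus\bbZ\cdot 1,\qquad E(0)=0 .
\]
For $\cT$ and $\cB$ this is clear from the formulas for $\delta$ and
$\partial$. For $\Br$, note that a monomial of $\widetilde w$ has an
empty argument if and only if $w$ has one.

Each column of $\cT(n)$ or $\cB(n)$ is the chain complex of an $n$-fold
simplicial abelian group whose degeneracies insert empty arguments. The
corresponding column of $E(n)$ is its degenerate subcomplex. This is
acyclic by the normalization theorem~\cite[Theorem~8.3.8]{weibel},
applied in one simplicial direction at a time. So $E(n)$ is acyclic, by
Lemma~\ref{l:columns} for $\cT$ and $\cB$, and by the isomorphism
$\Br(n)\cong T^0(n)$ for $\Br$. Finally, in all three cases
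$H^*(\cP(0))$ is generated by the class of $1$, so $\widehat\cP(0)$ is
acyclic. This proves~(1) and, together with Theorem~B, also~(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
M.~Batanin and C.~Berger,
{\em The lattice path operad and Hochschild cochains},
Contemp. Math. {\bf 504} (2009), 23--52. arXiv:0902.0556.

\bibitem{BBM}
M.~Batanin, C.~Berger and M.~Markl,
{\em Operads of natural operations I: Lattice paths, braces and
Hochschild cochains},
S\'emin. Congr. {\bf 26}, Soc. Math. France. arXiv:0906.4097.

\bibitem{BM}
M.~Batanin and M.~Markl,
{\em Crossed interval groups and operations on the Hochschild
cohomology},
J. Noncommut. Geom. {\bf 8} (2014), 655--693. arXiv:0803.2249.

\bibitem{berger}
C.~Berger,
{\em Combinatorial models for real configuration spaces and
$E_n$-operads},
Contemp. Math. {\bf 202} (1997), 37--52.

\bibitem{BF}
C.~Berger and B.~Fresse,
{\em Combinatorial operad actions on cochains},
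Math. Proc. Cambridge Philos. Soc. {\bf 137} (2004), 135--174.

\bibitem{BeM}
A.~Beuckelmann and I.~Moerdijk,
{\em A small catalogue of $E_n$-operads},
arXiv:2212.03842.

\bibitem{DTT}
V.A.~Dolgushev, D.E.~Tamarkin and B.L.~Tsygan,
{\em Proof of Swiss Cheese version of Deligne's conjecture},
arXiv:0904.2753.

\bibitem{GV}
M.~Gerstenhaber and A.A.~Voronov,
{\em Homotopy $G$-algebras and moduli space operad},
Internat. Math. Res. Notices (1995), no.~3, 141--153.

\bibitem{hatcher}
A.~Hatcher,
{\em Algebraic Topology},
Cambridge University Press, 2002.

\bibitem{markl}
M.~Markl,
{\em Cohomology operations and the Deligne conjecture},
Czechoslovak Math. J. {\bf 57} (2007), 473--503. arXiv:math/0506170.

\bibitem{MS1}
J.E.~McClure and J.H.~Smith,
{\em A solution of Deligne's Hochschild cohomology conjecture},
Contemp. Math. {\bf 293} (2002), 153--193. arXiv:math/9910126.

\bibitem{MS2}
J.E.~McClure and J.H.~Smith,
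{\em Multivariable cochain operations and little $n$-cubes},
J. Amer. Math. Soc. {\bf 16} (2003), 681--704. arXiv:math/0106024.

\bibitem{schlichtkrull}
C.~Schlichtkrull,
{\em Combinatorial and homotopical aspects of $E_n$-operads},
Doc. Math. (2026), DOI 10.4171/DM/1080. arXiv:2408.17236.

\bibitem{weibel}
C.A.~Weibel,
{\em An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
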